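\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\qp}{\mathbb{Q}_p}
\newcommand{\zp}{\mathbb{Z}_p}
\newcommand{\br}[1]{\overline{#1}}
\newcommand{\brqp}{\br{\mathbb{Q}}_p}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\Drig}{D_{\mathrm{rig}}}
\newcommand{\mat}[4]{\begin{pmatrix} #1 & #2 \\ #3 & #4 \end{pmatrix}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
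\newtheorem{lemma}[theorem]{Lemma}

\title{Zig-zag via Pad\'e Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ghate's zig-zag conjecture describes the reductions of two-dimensional crystalline representations of $\Gal(\brqp/\qp)$ of exceptional weight and half-integral slope at most $\frac{p-1}{2}$. For $p\geq 5$, Ghate proved it in smooth families by passing to a semi-stable limit, whose reduction had been computed by Chitrao and Ghate using the $p$-adic local Langlands correspondence. We give a short direct proof, which includes the unramified constants and does not require a family. We write down one Frobenius matrix over the Robba ring and read off its reduction after a change of basis given by Pad\'e approximants to the logarithm.
\end{abstract}

\section{Introduction}

Let $p\geq 5$ be a prime, and normalize the valuation of $\brqp$ by $v_p(p)=1$. For $k\geq 2$ and $v_p(a_p)>0$, let $V_{k,a_p}$ be the irreducible two-dimensional crystalline representation of $\Gal(\brqp/\qp)$ of weight $k$ and Frobenius trace $a_p$ (see \S\ref{definitions}). We write $\bar V_{k,a_p}$ for its semi-simplified reduction. Fontaine and Edixhoven \cite{Edi} showed that $\bar V_{k,a_p}\simeq \ind(\omega_2^{k-1})$ if $k\leq p+1$. For larger weights the answer is more complicated, especially when $k$ is {\it exceptional}, meaning that $k\equiv 2v_p(a_p)+2 \bmod (p-1)$.

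We use the standard notation. The characters $\omega$ and $\omega_2$ are the fundamental characters of levels $1$ and $2$. For $p+1\nmid a$, the irreducible representation with determinant $\omega^a$ which restricts to $\omega_2^a\oplus\omega_2^{pa}$ on inertia is $\ind(\omega_2^a)$. The character $\mu_\lambda$ is unramified and has value $\lambda$ on geometric Frobenius.

Fix $3\leq k_0\leq p+1$ and put $r_0=k_0-2$. Let $v_-<r_0/2<v_+$ be the nearest integers on either side of $r_0/2$. For $k>k_0$ with $k\equiv k_0 \bmod (p-1)$ and for $v_p(a_p)=r_0/2$, put $r=k-2$ and
\[
c=\frac{a_p^2-\binom{r-v_-}{v_+}\binom{r-v_+}{v_-}p^{r_0}}{pa_p},\qquad \tau=v_p(c),\qquad t=v_p(k-k_0).
\]
Ghate made the following conjecture \cite{Gha21}, \cite[Conjecture 1.1]{Gha22}.

\begin{conjecture}[Zig-zag]\label{conj}
If $t$ is sufficiently large, then
\[
\bar V_{k,a_p}\simeq
\begin{cases}
\ind(\omega_2^{r_0+1+i(p-1)}) & \text{if } i-1<\tau-t<i,\quad 0\leq i\leq \frac{r_0}{2},\\[2pt]
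\mu_{\lambda_i}\omega^{r_0-i}\oplus\mu_{\lambda_i^{-1}}\omega^{1+i} & \text{if } \tau-t=i,\quad 0\leq i\leq\frac{r_0-1}{2},
\end{cases}
\]
for some $\lambda_i\in\br{\mathbb F}_p^*$, where $i$ runs over the integers in the given ranges.
\end{conjecture}

The two extreme cases are extended to half-lines:
\begin{itemize}
\item The lowest case is read as $\tau-t<0$.
\item The highest case is read as $\tau-t\geq\frac{r_0-1}{2}$ if $r_0$ is odd, and as $\tau-t>\frac{r_0-2}{2}$ if $r_0$ is even. It includes $\tau=\infty$.
\end{itemize}

The slopes $\frac12$, $1$, $\frac32$ were settled in \cite{BG13}, \cite{BGR18}, \cite{GR}, with no condition on $t$. For every slope in the conjecture, Ghate \cite[Theorem 1.2]{Gha22} proved it and found the $\lambda_i$ when $a_p=a_p(k)$ is a smooth function of $k$ with $a_p(k_0)=p^{r_0/2}$ and $k$ is close to $k_0$. His proof combines two substantial theorems. Chitrao, Ghate and Yasuda \cite{CGY} showed that such a family converges to a semi-stable representation of weight $k_0$ in a blow-up parametrizing trianguline representations. Chitrao and Ghate \cite{CG23} computed the reduction of the limit by a long analysis of lattices in Breuil's $\GL_2(\qp)$-Banach spaces, extending results of Breuil--M\'ezard \cite{BM} and Guerberoff--Park \cite{GP}. See \cite{Gha25} for a survey.

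We prove the following theorem without using any of these results.

\begin{theorem}\label{main}
Let $p\geq5$ and $3\leq k_0\leq p+1$. There is an integer $t_0$, depending only on $p$, such that the description in Conjecture~\ref{conj} holds on $\Gal(\brqp/\qp)$ for all $k>k_0$ with $k\equiv k_0\bmod p^{t_0}(p-1)$ and all $a_p$ with $v_p(a_p)=r_0/2$. The constants $\lambda_i$ are given by \eqref{constants}.
\end{theorem}

This contains Ghate's theorem, because $v_p(a_p(k))=r_0/2$ for $k$ near $k_0$. As in \cite{Gha22}, the single member $k=k_0$ of the family is covered by the theorem of Fontaine and Edixhoven. We do not make $t_0$ explicit.

The proof has three ingredients:
\begin{enumerate}
\item[i)] Over the Robba ring, the dual of $V_{k,a_p}$ has a triangular Frobenius matrix whose off-diagonal entry is essentially an $r$-th derivative of $1/T$. We remove a coboundary from this entry, divide by $k-k_0$, and identify the limit as a logarithm by integrating a differential equation.
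\item[ii)] To determine the reduction, it suffices to know the leading term of a suitable Frobenius matrix on a single circle.
\item[iii)] Two Pad\'e approximants to $\log x$ produce such a matrix. Their degrees depend on $\tau-t$, which accounts for the zig-zag, and their leading coefficients give the $\lambda_i$.
\end{enumerate}

Each ingredient has antecedents. The idea of dividing by $k-k_0$ and passing to the limit comes from \cite{CGY} and \cite{Gha22}. The description of extensions by polar parts follows Colmez \cite{Col} and Chenevier \cite{Che}, and Proposition~\ref{matrix} is an explicit form of a well-known triangulation (compare \cite{BB}). The successive approximation in ii) is a variant of arguments of Kedlaya \cite[\S6]{Ked} and Bergdall--Levin \cite{BL}. Bergdall, Levin and Liu \cite{BLL} used the latter to treat the semi-stable analogue of the case $\tau<t$. Pad\'e approximants to the logarithm were used by Han and Park \cite{HP} to construct strongly divisible modules, and their construction by partial fractions is classical, going back to Hermite and Mahler. Apart from standard facts, we quote only the two foundational results (F1) and (F2) below.

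\section{Crystalline representations and Frobenius matrices}

\subsection{Definitions}\label{definitions}

Let $k$ and $a_p$ be as in Conjecture~\ref{conj} and put $V=V_{k,a_p}$. We take coefficients in a finite extension $E$ of $\qp$, enlarged when necessary, with ring of integers $\cO$, maximal ideal $\mathfrak m$ and residue field $\mathbb F$. By definition, $\varphi$ has trace $a_p$ and determinant $p^{k-1}$ on $D=D_{\mathrm{cris}}(V^*)$, the filtration jumps at $0$ and $k-1$, and the line $\mathrm{Fil}^{k-1}D$ is not $\varphi$-stable. Let $\alpha$ be the eigenvalue of $\varphi$ of valuation $r_0/2$. Put
\[
h=r_0+1,\qquad \epsilon=k-k_0,\qquad q=p^h/\alpha^2 .
\]
Then $2\leq h\leq p$, $v_p(q)=1$ and $\det\bar V=\omega^h$.

Let $\cR$ be the Robba ring over $E$ in the variable $T$, with $\varphi(T)=(1+T)^p-1$ and the usual action of $\Gamma=\zp^*$. Let $\cR^+$ be its subring of power series and $\cR^{\mathrm{int}}$ its subring of series with coefficients in $\cO$. Put $\ell=\log(1+T)$ and $\partial=(1+T)\,d/dT$, so that $\partial\ell=1$, $\varphi(\ell)=p\ell$ and $\partial\varphi=p\varphi\partial$.

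Let $X\in T+T^2\zp[[T]]$ be the Lubin--Tate coordinate with $\varphi(X)=X^p+pX$. An element $\zeta$ of $\Delta=\mu_{p-1}\subset\Gamma$ sends $X$ to $\zeta X$. Put
\[
u=X^{p-1},\qquad x=-u/p,\qquad \Pi=\prod_{j\geq1}(1-\varphi^j(x)).
\]
Since $\ell=\lim\varphi^j(X)/p^j$, we have
\begin{equation}\label{basic}
\varphi(X)=pX(1-x),\qquad \varphi(x)=p^{p-1}x(1-x)^{p-1},\qquad \ell=X(1-x)\Pi .
\end{equation}

We use the following two results.

\medskip\noindent
(F1) (Berger \cite[Th\'eor\`eme C and \S II.2]{Ber}.) The $(\varphi,\Gamma)$-module $\Drig(V^*)$ is the set of $y\in\cR[1/\ell]\otimes_E D$ such that
\[
\iota_j(y)\in\mathrm{Fil}^0\big(\qp(\zeta_{p^j})((\ell))\otimes_{\qp}D\big)\quad\text{for all } j\gg0 .
\]
Here $\iota_j$ sends $T$ to $\zeta_{p^j}\exp(\ell/p^j)-1$ and acts by $\varphi^{-j}$ on $D$.

\medskip\noindent
(F2) (Fontaine \cite{Fon}, Cherbonnier--Colmez \cite{CC}, Kedlaya \cite[Theorem 6.3.3]{Ked}.) Let $G_\infty$ be the absolute Galois group of the cyclotomic $\zp$-extension of $\qp$, whose field of norms is $\mathbb F_p((u))$. Suppose that $\Drig(V^*)$ has a $\Delta$-invariant basis in which $\varphi$ has matrix $A\in\GL_2(\cR^{\mathrm{int}})$. Then this basis spans the overconvergent module $D^\dagger(V^*)$ over $\cR^{\mathrm{int}}[1/p]$. Hence $\bar A\in\GL_2(\mathbb F((u)))$ defines the \'etale $\varphi$-module of the reduction of a $G_\infty$-stable lattice in $V^*$.

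\medskip
Semi-simple mod $p$ representations are tame, and $G_\infty$ surjects onto the tame quotient of $\Gal(\brqp/\qp)$. So $\bar A$ determines $\bar V$, by the Brauer--Nesbitt theorem. In this dictionary inertia acts on $u^{1/(p^2-1)}$ through $\omega_2$, and the rank one module with Frobenius $\lambda u^m$ corresponds to $\mu_\lambda\omega^{-m}$.

We shall compute on a circle $v_p(u)=s$, with $s\in\{\frac25,\frac12,\frac35\}$ to be chosen later. Let $\cA$ be the Banach algebra of Laurent series in $X$ over $E$ which converge on this circle. Let $v$ be its Gauss valuation, extended to matrices by taking the minimum over the entries. Let $\cA^+$ be the subring of power series, that is, of functions on the disc $v_p(u)\geq s$. Let $\cB\subset\cA$ and $\cB^+\subset\cA^+$ be the subrings of series in $u$. We have
\begin{equation}\label{sizes}
v(1/x)=1-s>\frac1{p-1},\qquad v(\varphi(x))=ps-1\geq1 .
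\end{equation}
In particular $\Pi$ is a unit of $\cB^+$. So the zeros of $\ell$ on the disc are those of $\varphi(X)$, namely $X=0$ and the $p-1$ points where $x=1$.

The columns of a Frobenius matrix are the images of the basis vectors. For $A,A'\in\GL_2(\cB)$, we write $A\sim A'$ if $A'=MA\varphi(M)^{-1}$ for some $M\in\GL_2(\cB^+)$.

\subsection{The Frobenius matrix}

For $j\geq0$, put $b_j=(-\partial)^j(1/X)$. This function lies in the $\Delta$-eigenspace $X^{-j-1}\cB$, and its only pole on the open unit disc is at $0$. Since $1/X-1/\ell$ is regular at $0$,
\begin{equation}\label{polar}
b_j-j!\,\ell^{-j-1}\ \text{ is regular at } X=0 .
\end{equation}
For $b\in X^{-h}\cB$, put
\[
A(b)=\mat{\alpha}{\alpha^{-1}\varphi(X)^h\,b}{0}{\alpha^{-1}(u+p)^h}.
\]

\begin{proposition}\label{matrix}
The module $\Drig(V^*)$ has a $\Delta$-invariant basis in which $\varphi$ has matrix $A(b_r)$.
\end{proposition}

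\begin{proof}
Choose eigenvectors $\be,\be'\in D$ for $\alpha$ and $p^{k-1}/\alpha$ such that $\be+\be'$ spans $\mathrm{Fil}^{k-1}D$. Put $a=\alpha^2/p^{k-1}\neq1$ and $g_0=\ell^{k-1}b_r/r!$. By \eqref{polar}, $g_0\in1+X^{k-1}\cR^+$. The series
\[
g=1+(1-a)\sum_{j\geq0}a^j\varphi^j(g_0-1)
\]
converges in $\cR^+$, because $\varphi^j(X)/p^j\to\ell$ and $v_p(ap^{k-1})>0$. It is $\Delta$-invariant, and it satisfies $g\equiv1 \bmod X^{k-1}$ and
\[
g=a\varphi(g)+(1-a)g_0 .
\]
Now $g_0$ vanishes to order at least $k-1$ at $T=\zeta_{p^j}-1$ for every $j\geq1$. By induction on $j$, so does $g-a^j$. Hence $\iota_j(\be'+g\be)$ is congruent modulo $\ell^{k-1}$ to a non-zero scalar multiple of $\be+\be'$.

Put $\bff=\ell^{1-k}(\be'+g\be)$. Then $\iota_j(\be),\iota_j(\bff)$ form a basis of the lattice $\mathrm{Fil}^0$ in (F1) for every $j\geq1$. So $\be,\bff$ form a basis of $\Drig(V^*)$. Moreover
\[
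\varphi(\bff)=\alpha^{-1}\ell^{1-k}\big(\be'+a\varphi(g)\be\big)=\alpha^{-1}\Big(\bff+\frac{a-1}{r!}\,b_r\,\be\Big).
\]
The required basis is $\frac{a-1}{r!}\be$, $X^h\bff$. It is $\Delta$-invariant because $h\equiv k-1\bmod(p-1)$.
\end{proof}

Taking $M=\left(\begin{smallmatrix}a&0\\0&1\end{smallmatrix}\right)$ and $M=\left(\begin{smallmatrix}1&X^hg\\0&1\end{smallmatrix}\right)$ in the definition of $\sim$ gives
\begin{equation}\label{moves}
A(b)\sim A(ab),\qquad A(b)\sim A\big(b+(1-\alpha^2\varphi)g\big)\qquad(a\in E^*,\ g\in X^{-h}\cB^+).
\end{equation}
The operator $1-\alpha^2\varphi$ commutes with $\Delta$, and a geometric series inverts it on $\cA^+$. So the class of $A(b)$ depends only on $b$ modulo $\cA^+$.

\subsection{Limits of Frobenius matrices}

We now let $t\to\infty$. Put $b^*=(1-p^{r_0}\varphi)b_{r_0}$. Applying $\varphi$ to \eqref{polar} gives
\begin{equation}\label{phib}
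p^{r_0}\varphi(b_{r_0})\equiv \frac{r_0!}{p}\,\ell^{-h}\pmod{\cA^+}.
\end{equation}
Put also
\[
\xi_0=\log(p\ell/X^p)=\log(1-1/x)+\log\Pi\in\cB .
\]
This series has no constant term, and $v(\xi_0)\geq1-s$ by \eqref{sizes}. The next lemma does not involve $a_p$, and in it we take $E=\qp$.

\begin{lemma}\label{limit}
There are $\gamma\in\qp$ and $F\in x\zp[x]$, with $F\equiv-\log x\bmod(1-x)^h$, such that
\[
\lim_{t\to\infty}\frac{b_r-b^*}{\epsilon}=\gamma b^*+r_0!\,\ell^{-h}\Big(\frac{\xi_0}{p}+\frac{F}{1-p}\Big)\quad\text{in }\cA/\cA^+ .
\]
\end{lemma}

\begin{proof}
{\it The limit exists.} We have $1/X\equiv1/T\bmod\cR^+$ and $1/T=\sum_{a=0}^{p-1}(1+T)^a\varphi(1/T)$. Hence
\[
(-1)^jb_j\equiv\sum_{a=0}^{p-1}(1+T)^a\,\varphi\big((a+p\partial)^j(1/T)\big)\pmod{\cA^+}.
\]
The same sum with $j=r_0$ and the term $a=0$ omitted represents $(-1)^{r_0}b^*$. The map $\varphi$ takes functions on the circle $v_p(u)=ps$ continuously to $\cA$. On that circle $v_p(T)=ps/(p-1)<1$, so $p\partial$ has operator norm less than $1$ there. Thus $(p\partial)^r/\epsilon\to0$, as $r\geq p^t$. For $a\neq0$ we have $(a+p\partial)^{p-1}=1+\Theta$ with $\|\Theta\|<1$. The binomial series then shows that $((a+p\partial)^\epsilon-1)/\epsilon\to\frac1{p-1}\log(1+\Theta)$. So the limit exists. Let $\beta\in X^{-h}\cB$ represent it.

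{\it Two equations for $\beta$.} By \eqref{polar}, $(\ell\partial+j+1)b_j\in\cA^+$ for all $j$. So $(\ell\partial+h)b_r\equiv-\epsilon b_r$ modulo $\cA^+$. Also $(\ell\partial+h)b^*\equiv0$, because $\ell\partial$ commutes with $\varphi$. Since $b_r\to b^*$ in $\cA/\cA^+$, we obtain
\begin{equation}\label{ode}
(\ell\partial+h)\beta\equiv-b^*\pmod{\cA^+}.
\end{equation}
Let $\res$ denote the coefficient of $dX/X$ in a differential form. For a form which is meromorphic on the disc, this is the sum of its residues. By \eqref{polar} and \eqref{phib}, $\res(\ell^{r_0}b\,d\ell)$ equals $0$, $r_0!$, $r_0!$ for $b=b_r$, $b_{r_0}$, $p^{r_0}\varphi(b_{r_0})$ respectively. Therefore
\begin{equation}\label{residue}
\res(\ell^{r_0}\beta\,d\ell)=0 .
\end{equation}

{\it Solution of the equations.} Define $G\in\cB$ by $\ell^h\beta/r_0!=\xi_0/p+G$. We have $d\xi_0=d\ell/\ell-p\,dX/X$. So \eqref{ode} and \eqref{phib} give
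\[
dG\equiv\frac{dX}{X}-\frac{\ell^{r_0}b_{r_0}}{r_0!}\,d\ell\pmod{\ell^{r_0}\cA^+dX}.
\]
The right side has no pole on the disc, so $G\in\cB^+$. We view $G$ as a function of $x$. Integrating near $x=1$ and near $X=0$, we find
\[
G\equiv G(1)+\frac{\log x}{p-1}\bmod(1-x)^h,\qquad G\equiv G(0)-\log(\ell/X)\bmod X^h .
\]
Next, $\res(\xi_0\,d\ell/\ell)=\res(\xi_0\,d\xi_0)+p\,\res(\xi_0\,dX/X)=0$. So \eqref{residue} says that $G(0)+(p-1)G(1)=0$. With $\gamma=-pG(1)$, the function $\gamma\ell^hb^*/r_0!$ is therefore congruent to $G(1)$ modulo $(1-x)^h$ and to $G(0)$ modulo $X^h$.

Finally, choose $F\in\zp[x]$ by the Chinese remainder theorem so that
\[
F\equiv\sum_{j=1}^{h-1}\frac{(1-x)^j}{j}\bmod(1-x)^h,\qquad F\equiv(p-1)\log(\ell/X)\bmod x^2 .
\]
Both classes are integral, since $h\leq p$ and $\ell/X\in1+x\zp[[x]]$. We have $F(0)=0$, and $X^h$ divides $x^2$. Thus $G\equiv\gamma\ell^hb^*/r_0!+F/(1-p)$ modulo $\ell^h\cA^+$, as required.
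\end{proof}

Let $H_j=1+\frac12+\dots+\frac1j$, with $H_0=0$. Put
\[
H=H_{v_-}+H_{v_+}\in\zp,\qquad \Lambda=\frac{pc}{\epsilon a_p},\qquad \nu=v_p(\Lambda)=\tau-t+1-\frac{r_0}2 .
\]

\begin{proposition}\label{triangular}
There is a $t_0$, depending only on $p$, such that for $t\geq t_0$ we have
\[
A(b_r)\sim\alpha\mat{1}{F}{0}{(1-x)^h}\mat{1}{L+\xi}{0}{q}N_0,\qquad N_0=\diag\big(1,(1-\varphi(x))^{-h}\big),
\]
where $\xi\in\cB$ satisfies $v(\xi)\geq1-s$, and $L\in E$ satisfies
\begin{equation}\label{L}
v_p(L-H-\Lambda)\geq1+\min(0,\nu).
\end{equation}
\end{proposition}

\begin{proof}
Put $L_0=(1-p^{r_0}/\alpha^2)/\epsilon$. As $b_{r_0}\in X^{-h}\cB^+$, we may by \eqref{moves} replace $b_r$ with
\[
\frac{b_r-(1+\gamma\epsilon)(1-\alpha^2\varphi)b_{r_0}}{\epsilon}
=\frac{b_r-b^*}{\epsilon}-\gamma b^*+(1+\gamma\epsilon)L_0\,\alpha^2\varphi(b_{r_0}),
\]
and then multiply by $(1-p)/r_0!$. By Lemma~\ref{limit} and \eqref{phib}, the result is congruent modulo $\cA^+$ to $b=\ell^{-h}(F+(L+\xi)/q)$, where
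\[
L=(1-p)(1+\gamma\epsilon)L_0,\qquad \xi=\frac qp\big((1-p)\xi_0+o(1)\big).
\]
Here $o(1)\in\cB$ is independent of $a_p$ and tends to $0$ as $t\to\infty$. There are finitely many pairs $(k_0,s)$. Choose $t_0\geq1$ so that, for all of them, $v(o(1))\geq1-s$ and $\gamma\epsilon\in p\zp$ whenever $t\geq t_0$. By \eqref{basic}, $MA(b)\varphi(M)^{-1}$ has the stated form for $M=\diag(1,\Pi^{-h})$.

It remains to check \eqref{L}. Since $v_-+v_+=r_0$ and $v_+<p$, the product of the binomial coefficients in $c$ is
\[
\prod_{j=1}^{v_+}(1+\epsilon/j)\prod_{j=1}^{v_-}(1+\epsilon/j)\equiv1+\epsilon H\pmod{\epsilon^2\zp}.
\]
Also $v_p(a_p/\alpha-1)=\epsilon+1\geq2t$. Hence
\[
\Lambda\equiv\frac{1-(1+\epsilon H)(1-\epsilon L_0)}{\epsilon}=(1+\epsilon H)L_0-H\pmod{\epsilon\cO}.
\]
So $L\in(1+p\cO)(\Lambda+H)+p\cO$, which gives \eqref{L}.
\end{proof}

\subsection{Reductions of Frobenius matrices}

From now on $0\leq m\leq n$ are integers with $m+n=h$, and $e=n-m$. For $0\leq\kappa<s$ and $Z\in M_2(\cB)$, put
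\[
w(Z)=\min\big(v(Z_{11}),\ v(Z_{22}),\ v(Z_{12})-\kappa,\ v(Z_{21})+\kappa\big).
\]
Then $w(ZZ')\geq w(Z)+w(Z')$, and $M_2(\cB)$ is complete for $w$.

\begin{proposition}\label{descent}
Suppose that $A(b_r)\sim(1+Z)A_0$, where $w(Z)>0$ and $A_0=C\,\diag(u^m,u^n)$ with $C\in\SL_2(\cO)$. Assume that one of the following holds:
\begin{enumerate}
\item[(a)] $\kappa=0$ and $e\leq p-2$;
\item[(b)] $\kappa>0$, $C$ is antidiagonal, and $0<se-2\kappa<(p-1)s$.
\end{enumerate}
Then
\[
\bar V\simeq
\begin{cases}
\ind(\omega_2^{h+m(p-1)}) & \text{if } e>0 \text{ and } \bar C_{11}=0,\\
\mu_\lambda\omega^n\oplus\mu_{\lambda^{-1}}\omega^m & \text{if } e>0 \text{ and } \bar C_{11}=\lambda\neq0,\\
\mu_\lambda\omega^n\oplus\mu_{\lambda^{-1}}\omega^m & \text{if } e=0 \text{ and } \mathrm{tr}\,\bar C=\lambda+\lambda^{-1}.
\end{cases}
\]
\end{proposition}

\begin{proof}
{\it Removing the positive powers of $u$.} Let $E_{ab}$ be the elementary matrices. Write $M_2(\cB)=\cN^+\oplus\cN^-$, where $\cN^+$ is the closed $E$-span of the $u^jE_{ab}$ with $w(u^jE_{ab})>0$, and $\cN^-$ is that of the others. Let $\pi^+$ be the projection onto $\cN^+$. Thus $\cN^+$ is $uM_2(\cB^+)$ in case (a), and is $uM_2(\cB^+)\oplus E\cdot E_{21}$ in case (b).

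Put $\Phi Y=A_0\varphi(Y)A_0^{-1}$. We claim that there is an $\eta>0$ with $w(\Phi Y)\geq w(Y)+\eta$ for all $Y\in\cN^+$. Indeed, $\varphi$ does not decrease $v$ on $\cB^+$, and it increases $v$ by at least $(p-1)s$ on $u\cB^+$. In case (a), conjugation by $A_0$ loses at most $se<(p-1)s$. In case (b), the off-diagonal entries $(\Phi Y)_{12}$ and $(\Phi Y)_{21}$ are $u^e\varphi(Y_{21})$ and $u^{-e}\varphi(Y_{12})$, up to units of $\cO$. They gain at least $se-2\kappa$ and $(p-1)s-(se-2\kappa)$ respectively, while the diagonal entries gain at least $(p-1)s$. This proves the claim.

Let $f(Y)=(1+Y)(Z-\Phi Y)(1+\Phi Y)^{-1}$. The map $Y\mapsto-\pi^+f(Y)$ preserves the ball $w(Y)\geq w(Z)$ in $\cN^+$, and it increases $w$ of differences by at least $\min(\eta,w(Z))$. So it has a fixed point $Y$. Then $1+Y\in\GL_2(\cB^+)$ and
\[
(1+Y)(1+Z)A_0\,\varphi(1+Y)^{-1}=(1+Z')A_0,\qquad Z'=Y+f(Y)\in\cN^-,\quad w(Z')>0 .
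\]
It follows that $Z'$ is a power series in $1/u$ with coefficients in $M_2(\mathfrak m)$. Hence $A'=(1+Z')A_0$ is invertible on the annulus $0<v_p(u)\leq s$, lies in $\GL_2(\cR^{\mathrm{int}})$, and reduces to $\bar A_0$.

{\it Returning to the Robba ring.} We now have $M=A'\varphi(M)A(b_r)^{-1}$ for some $M\in\GL_2(\cB^+)$, and $A(b_r)$ is invertible on the same annulus. Suppose that $M$ converges for $v_p(u)\geq s'$, where $0<s'\leq s$. Then $\varphi(M)$ converges for $v_p(u)\geq s'/p$, and by the equation so does the power series $M$. The same argument applies to $M^{-1}$. By iteration, $M\in\GL_2(\cR^+)$. By Proposition~\ref{matrix} and (F2), we may therefore compute $\bar V^*$ from $\bar A_0$.

{\it Reading off $\bar V$.} If $e=0$, it suffices to triangularize $\bar C$. Suppose that $e>0$ and $\lambda=\bar C_{11}\neq0$. The equation
\[
y=\frac{\bar C_{21}+\bar C_{22}u^e\varphi(y)}{\lambda+\bar C_{12}u^e\varphi(y)}
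\]
has a solution in $\mathbb F[[u]]$, by $u$-adic iteration. Frobenius multiplies the vector with coordinates $(1,y)$ by an element of $\lambda u^m(1+u\mathbb F[[u]])$. Every element of $1+u\mathbb F[[u]]$ has the form $g/\varphi(g)$. So $\mu_\lambda\omega^{-m}$ occurs in $\bar V^*$, and the determinant gives the other constituent.

Suppose finally that $e>0$ and $\bar C_{11}=0$. Adjoin $z=u^{1/(p^2-1)}$, and multiply the two basis vectors by $z^{-(n+pm)}$ and $z^{-(m+pn)}$. The matrix of $\varphi$ becomes
\[
\mat{0}{\bar C_{12}}{\bar C_{21}}{\bar C_{22}z^{(p-1)e}}\in\GL_2(\mathbb F[[z]]).
\]
So the representation is unramified over $\mathbb F_p((z))$, and inertia acts on it as on the fibre at $z=0$, that is, through $\omega_2^{-(n+pm)}$ and $\omega_2^{-(m+pn)}$. Now $n+pm=h+m(p-1)$, and this is congruent to $e\not\equiv0$ modulo $p+1$. Since $\det\bar V=\omega^h$, the result follows.
\end{proof}

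\section{Proof of zig-zag}

We first construct the Pad\'e approximants. Put
\[
R(z)=\frac1{z^2}\prod_{j=1}^m\Big(1-\frac zj\Big)^{-1}\prod_{j=1}^n\Big(1-\frac zj\Big)^{-1},\qquad R_1=\Big(1-\frac zn\Big)R,\qquad R_2=zR .
\]
For $a=1,2$, expand $R_a$ in partial fractions and define polynomials $Q_a$, $P_a$ by
\[
R_a=\sum_{j}\Big(\frac{Q_{a,j}}{(z-j)^2}+\frac{P_{a,j}}{z-j}\Big),\qquad Q_a=\sum_jQ_{a,j}x^j,\qquad P_a=\sum_jP_{a,j}x^j .
\]
Let $W=\left(\begin{smallmatrix}Q_1&P_1\\Q_2&P_2\end{smallmatrix}\right)$.

\begin{lemma}\label{pade}
The matrix $W$ has entries in $\zp[x]$ and has the following properties.
\begin{enumerate}
\item[(1)] $\deg Q_a\leq m$ and $\deg P_a\leq n$. If $m<n$, then $\deg P_1\leq n-1$.
\item[(2)] $W(0)=\left(\begin{smallmatrix}1&H_m+H_{n-1}\\0&1\end{smallmatrix}\right)$, $\ Q_{1,m}=\binom{n-1}{m}$ and $Q_{2,m}=m\binom nm$.
\item[(3)] $Q_a\log x+P_a\equiv0\bmod(1-x)^h$, and $\det W=(1-x)^h$.
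\end{enumerate}
\end{lemma}

\begin{proof}
Each $R_a$ is an integer divided by a product of factors $z-j$. Its poles are distinct modulo $p$, except for $R_2$ when $(m,n)=(0,p)$. But if $m=0$, then $Q_2=0$ and $P_2=(1-x)^h$. This proves integrality, and the location of the poles gives (1). Part (2) follows from $R_1=z^{-2}(1+(H_m+H_{n-1})z+\cdots)$ and $R_2=z^{-1}+\cdots$ at $z=0$, together with $\lim_{z\to m}(z-m)^2R(z)=\binom nm$.

The expression $Q_a\log x+P_a$ is the sum of the residues of $x^zR_a(z)=\sum_j\frac{(\log x)^j}{j!}z^jR_a(z)$. Since $R_a$ has degree $-h-1$, the terms with $j<h$ contribute nothing. This proves the congruence. So $\det W$ is divisible by $(1-x)^h$. It has degree at most $h$ and constant term $1$, which proves (3).
\end{proof}

Assume from now on that $t\geq t_0$. Since $F\equiv-\log x\bmod(1-x)^h$ and $F(0)=0$, the lemma shows that
\[
U=W\mat{1}{F}{0}{(1-x)^h}^{-1}\in\SL_2(\zp[x]),\qquad U(0)=W(0).
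\]
We apply $U$ to the matrix in Proposition~\ref{triangular}. Put $N=U(0)N_0\varphi(U)^{-1}$ and $\delta=L-H_m-H_{n-1}$. Using \eqref{sizes}, we obtain
\begin{equation}\label{key}
A(b_r)\sim BN,\qquad B=\alpha W\mat{1}{\delta+\xi}{0}{q},\qquad v(\xi)\geq1-s,\quad v(N-1)\geq ps-1 .
\end{equation}
All remaining changes of basis are conjugations by constant matrices.

Put $\rho=\tau-t+1=v_p(\alpha\Lambda)$. We take $m$ to be the largest integer with $1\leq m\leq\min(\rho,h/2)$, and $m=0$ if $\rho<1$. Exactly one of the following cases occurs.
\begin{enumerate}
\item[1.] $e\geq2$, and either $m<\rho<m+1$, or $m=0$ and $\rho<1$.
\item[2.] $m\geq1$, and either $e\geq2$ and $\rho=m$, or $e=1$ and $\rho\geq m$.
\item[3.] $e=0$ and $\rho\geq m$.
\end{enumerate}
The sums $H_m$ and $H_{n-1}$ lie in $\zp$. If $\nu\geq0$, then $\rho\geq r_0/2$. In that case $\{m,n-1\}=\{v_-,v_+\}$ for odd $r_0$, while $e=1$ and $(m-1,n)=(v_-,v_+)$ for even $r_0$. So \eqref{L} gives
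\begin{equation}\label{delta}
\begin{aligned}
\delta&\in(1+\mathfrak m)\Lambda &&\text{if }\nu<0,\\
\delta&\equiv\Lambda\bmod p\cO &&\text{if $\nu\geq0$ and $r_0$ is odd},\\
\delta+\tfrac1m-\tfrac1n&\equiv\Lambda\bmod p\cO &&\text{if $\nu\geq0$ and $r_0$ is even}.
\end{aligned}
\end{equation}

\subsection*{Case 1}

Take $s=\frac12$, so that $v(u)=\frac12$ and $v(x)=-\frac12$. Define $\theta$ by $v_p(\alpha\delta)=m+\theta$, that is, by $v_p(\delta)=\theta-\frac{e-1}2$. By \eqref{delta}, $\theta=\rho-m<1$.

If $m=0$, then $W$ and $N$ are upper triangular. Conjugating \eqref{key} by $\diag(\eta,1)$, with $0\neq\eta\in\cO$, multiplies $P_1$, $\delta$, $\xi$ and $N_{12}$ by $\eta$. This preserves all the bounds and increases $\theta$ by $v_p(\eta)$. So we may assume that $0<\theta<1$ and that
\begin{equation}\label{range}
\text{either}\quad 2\leq e\leq p-2,\qquad\text{or}\quad 2\leq e\leq p\ \text{ and }\ \theta\geq\tfrac34 .
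\end{equation}
Take $\kappa=\theta/2$. The inequalities $0<\frac e2-\theta<\frac{p-1}2$ of Proposition~\ref{descent}(b) then hold.

Put $\tilde P_a=qP_a+\xi Q_a$. Since $v_p(\alpha)=\frac{m+n-1}2$ and $e\geq2$, Lemma~\ref{pade}(1) gives
\[
v(\alpha\tilde P_1)\geq\tfrac m2+1,\qquad v(\alpha\tilde P_2)\geq\tfrac{m+1}2,\qquad v(\alpha Q_1)\geq\tfrac{m+1}2,\qquad v(\alpha\delta Q_2)\geq\tfrac m2+\theta .
\]
Let $S=\left(\begin{smallmatrix}1/\delta&1\\1&0\end{smallmatrix}\right)$ and $B'=SBS^{-1}$. Then
\[
B'_{21}=\alpha(\delta Q_1+\tilde P_1),\quad B'_{22}=-\alpha\tilde P_1/\delta,\quad \mathrm{tr}\,B'=\alpha(Q_1+\delta Q_2+\tilde P_2),\quad\det B'=(u+p)^h .
\]
Write $f\approx g$ if $v(f-g)>v(g)$. Put $y=\alpha\delta\binom{n-1}m(-p)^{-m}$, so that $v_p(y)=\theta$. The four formulas give, in turn,
\[
B'_{21}\approx yu^m,\quad v(B'_{22}/u^n)\geq\tfrac12-\theta,\quad v(B'_{11}/u^m)\geq\min(\theta,\tfrac12),\quad B'_{12}\approx-y^{-1}u^n .
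\]
The last of these uses $v(B'_{11}B'_{22})>v(u^h)$, which follows from the middle two.

Now let $S'=\diag(y,1)S$ and $A_0=\left(\begin{smallmatrix}0&-u^n\\u^m&0\end{smallmatrix}\right)$. We have
\[
S'BS'^{-1}A_0^{-1}=\mat{-yB'_{12}/u^n}{B'_{11}/u^m}{-B'_{22}/u^n}{B'_{21}/(yu^m)}=1+Z_1 .
\]
Here $w(Z_1)>0$, because $\theta-\frac12<\kappa<\min(\theta,\frac12)$.

It remains to bound the contribution of $N$. Write $A_0S'NS'^{-1}A_0^{-1}=1+Z_2$. Up to sign and position, the entries of $Z_2$ are those of $SNS^{-1}-1$, with the upper right one multiplied by $yu^{-e}$ and the lower left one by $y^{-1}u^e$. These two entries trade places. Hence
\[
w(Z_2)\geq v(SNS^{-1}-1)-\tfrac12|e-3\theta|\geq\tfrac{p-2}2-2\max(0,v_p(\delta))-\tfrac12|e-3\theta| .
\]
If $v_p(\delta)\leq0$, the right side is positive, since $-1<e-3\theta<p-2$ by \eqref{range}. If $v_p(\delta)>0$, then $e=2$ and $\frac12<\theta<1$. So $v_p(\delta)<\frac12$ and $|e-3\theta|<1$, and the right side is again positive.

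Thus $A(b_r)\sim(1+Z_1)(1+Z_2)A_0$, and Proposition~\ref{descent}(b) gives $\bar V\simeq\ind(\omega_2^{r_0+1+m(p-1)})$. This is the irreducible case of Conjecture~\ref{conj} with $i=m$.

\subsection*{Case 2}

Here $1\leq e\leq p-2$. Take $s=\frac35$ if $e\geq2$, and $s=\frac25$ if $e=1$. By \eqref{delta}, $\min(v_p(\alpha),v_p(\alpha\delta))=m$. So there is an $S\in\GL_2(\cO)$ with first row $(-p)^{-m}(\alpha,\alpha\delta)$ and determinant $(-1)^h$. Then
\[
\alpha\mat{1}{\delta+\xi}{0}{q}S^{-1}=\mat{1}{\xi/q}{0}{1}\mat{1}{0}{y}{1}\mat{(-p)^m}{0}{0}{(-p)^n}
\]
for some $y\in E$ with $v_p(y)\geq v_p(\alpha q)-m=\frac{e+1}2$.

By Lemma~\ref{pade}, $W=W^-\diag(x^m,x^n)$ with $W^-\in M_2(\zp[1/x])$. The constant term $W_\infty$ of $W^-$ has determinant $(-1)^h$. Put $J=\diag(u^m,u^n)$. Moving the diagonal factors to the right gives
\[
SBNS^{-1}=SW^-\mat{1}{x^{-e}\xi/q}{0}{1}\mat{1}{0}{x^ey}{1}\big(JSNS^{-1}J^{-1}\big)\,J .
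\]
The three factors between $SW^-$ and $J$ differ from $1$ by matrices of valuation at least
\[
(e+1)(1-s)-1,\qquad\tfrac{e+1}2-e(1-s),\qquad(p-e)s-1 .
\]
All three numbers are positive for our choice of $s$. So Proposition~\ref{descent}(a) applies with $C=SW_\infty$. By Lemma~\ref{pade}(2) and \eqref{delta},
\begin{equation}\label{C11}
C_{11}=\frac{\alpha}{(-p)^m}\,m\binom nm\Big(\delta+\frac1m-\frac1n\Big)\equiv m\binom nm\frac{\alpha\Lambda}{(-p)^m}\pmod{\mathfrak m}.
\end{equation}
Since $1\leq m<n<p$, we have $\bar C_{11}\neq0$ exactly when $\rho=m$. In that case we get the reducible case of Conjecture~\ref{conj} with $i=m-1$ and $\lambda_i=\bar C_{11}$. If $\rho>m$, then $e=1$, and we get the last irreducible case, with $i=m=r_0/2$.

\subsection*{Case 3}

Here $m=n=h/2$ and $\deg Q_1\leq m-1$. By \eqref{delta}, $v_p(\delta)\geq\frac12$. Take $s=\frac25$, so that $v(1/x)=\frac35$ and $v(\xi)\geq\frac35$. Put $\varpi=p^m/\alpha$, so that $\varpi^2=q$, and let $S=\diag(1,\varpi)$. Then $v(SNS^{-1}-1)\geq\frac12$ and
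\[
SBS^{-1}=u^m(-x)^{-m}\mat{Q_1/\varpi}{P_1+(\delta+\xi)Q_1/q}{Q_2}{(\delta+\xi)Q_2/\varpi+\varpi P_2}.
\]
After division by $x^m$, every term containing $Q_1$, $\xi$ or $P_2$ has positive valuation. By Lemma~\ref{pade}, $Q_{2,m}=m$, and the leading coefficient of $\det W$ gives $P_{1,m}=-1/m$. So Proposition~\ref{descent}(a) applies with
\begin{equation}\label{trace}
C=(-1)^m\mat{0}{-1/m}{m}{m\delta/\varpi},\qquad \mathrm{tr}\,C\equiv m\,\frac{\alpha\Lambda}{(-p)^m}\pmod{\mathfrak m}.
\end{equation}
This is the last reducible case of Conjecture~\ref{conj}, with $i=m-1=\frac{r_0-1}2$ and $\lambda_i+\lambda_i^{-1}=\mathrm{tr}\,\bar C$.

\section{Unramified constants}

It remains to express \eqref{C11} and \eqref{trace} in terms of $c$. In both formulas $m=i+1$ and $n=r_0-i$. Moreover $\alpha\Lambda=(\alpha/a_p)\cdot pc/(r-r_0)$, and $\alpha/a_p\in1+\mathfrak m$. Therefore
\begin{equation}\label{constants}
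\br{\ \frac{(-1)^i\,(i+1)\binom{r_0-i}{i+1}}{r_0-r}\cdot\frac{c}{p^i}\ }=
\begin{cases}
\lambda_i & \text{if } 0\leq i<\frac{r_0-1}2,\\[2pt]
\lambda_i+\lambda_i^{-1} & \text{if $r_0$ is odd and } i=\frac{r_0-1}2 .
\end{cases}
\end{equation}
These are the constants found in \cite[\S4]{Gha22}. The proof of Theorem~\ref{main} is complete. \qed

\end{document}
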